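\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,times}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\RR}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Thresholds for extremal product sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest sets $A\subset[N]$ with $|AA|\sim|A|^2/2$ are shown to have size
$N(\log N)^{-\theta}(\log\log N)^{-\kappa+o(1)}$. Here $2\theta$ is the multiplication table constant, and $\kappa\in(1.21,1.29)$ is the value of a variational problem for relative entropy. Ford had confined the exponent to $[3/4,7/2]$. We also determine the threshold for the property $|AA|\sim|[N][N]|$.
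\end{abstract}

\maketitle

\section{Introduction}

Write $[N]=\{1,\dots,N\}$, $AA=\{ab:a,b\in A\}$ and $M_N=|[N][N]|$. Ford \cite{F08} proved that
\begin{equation}\label{MN}
M_N\asymp\frac{N^2}{(\log N)^{2\theta}(\log\log N)^{3/2}},\qquad
\theta=1-\frac{1+\log\log4}{\log4}.
\end{equation}
A set $A\subset[N]$ has at most $\min\{\binom{|A|+1}2,M_N\}$ products. Cilleruelo, Ramana and Ramar\'e \cite[Problems 1.2 and 1.4]{CRR} asked about sets that nearly attain one of these bounds. In quantitative form, the questions are:
\begin{enumerate}
\item How large can $A$ be if $|AA|\sim|A|^2/2$?
\item How small can $A$ be if $|AA|\sim M_N$?
\end{enumerate}

For the first question, Ford \cite{F18} constructed sets of size $N(\log N)^{-\theta}(\log\log N)^{-7/2-o(1)}$, while \eqref{MN} gives an upper bound with $3/4$ in place of $7/2$. For the second he constructed sets of size at most
\[
N(\log N)^{-\theta}\exp\bigl\{\tfrac23\sqrt{\log\log N\log\log\log N}\bigr\}.
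\]
Since then, Mastrostefano \cite{M} has settled the first question for binomial random subsets of $[N]$, and Schlitt \cite{S} has studied products of integers with restricted prime factors. In both settings the sets with $|AA|\sim|A|^2/2$ are smaller than Ford's by a power of $\log N$, and we know of no improvement to either of his results.

Here we find the true exponent in the first question and the threshold in the second. For a random vector $X$ in $\RR^n$, let $D(X)$ be the relative entropy of its law with respect to the standard Gaussian measure. Let $\widehat X=(X+X')/\sqrt2$, where $X'$ is an independent copy of $X$. Put
\[
\gamma=\frac{\log\log4}{\log2}=0.47123\ldots,\qquad
\Phi(X)=2(1-\gamma)D(X)+\gamma D(\widehat X).
\]
Call $X$ \emph{admissible} if $X_1+\dots+X_j\ge0$ almost surely for every $j\le n$, and let $F(n)$ be the infimum of $\Phi(X)$ over admissible $X$.

\begin{thm}\label{T1}
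The limit
\[
\kappa=\frac12-\frac\gamma4+\lim_{n\to\infty}\frac{F(n)}{\log n}
\]
exists, and $1.21<\kappa<1.29$. As $N\to\infty$, there are sets $A\subset[N]$ with $|AA|\sim|A|^2/2$ and
\[
|A|\ge\frac{N}{(\log N)^\theta(\log\log N)^{\kappa+o(1)}}.
\]
Conversely, if $A\subset[N]$ and $|AA|\sim|A|^2/2$, then
\[
|A|\le\frac{N}{(\log N)^\theta(\log\log N)^{\kappa-o(1)}}.
\]
\end{thm}

Thus neither $7/2$ nor $3/4$ is the correct exponent. We have not found a closed form for $\kappa$, and we do not determine the factor $(\log\log N)^{o(1)}$.

\begin{thm}\label{T2}
Let $U_N(\eps)$ be the least size of a set $A\subset[N]$ with $|AA|\ge(1-\eps)M_N$. There is an absolute constant $\eps_0>0$ such that, for large $N$ and uniformly for $(\log N)^{-\eps_0}\le\eps\le\eps_0$,
\[
\log\frac{U_N(\eps)}{N(\log N)^{-\theta}}\asymp\sqrt{\log(1/\eps)\log\log N}.
\]
\end{thm}

It follows that there are sets with $|AA|\sim M_N$ and
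\[
|A|\le N(\log N)^{-\theta}\exp\{\xi(N)\sqrt{\log\log N}\}
\]
if and only if $\xi(N)\to\infty$. The ``only if'' part was announced in \cite{F18} for a sequel; we are not aware of a published proof.

The constant $\kappa$ arises as follows. Encode the prime factors of $a$ as a walk, whose height at $y$ is roughly the number of prime factors up to $y$ minus $\log\log y/\log4$. If most products are distinct, the walks of the elements of $A$ must stay essentially below zero. Counting elements of $A$ now bounds $|A|$ in terms of the entropy of one walk, and counting products bounds $|A|$ in terms of the entropy of a sum of two. Raising the endpoint of the walk weakens the first bound and strengthens the second, and the weights in $\Phi$ make these effects cancel. A random construction, with the endpoint chosen to balance the two bounds, attains them.

The barrier on prime factors and the tilting arguments come from \cite{F18}, and random thinning from \cite[Proposition 3.2]{CRR} and \cite{F18}. The use of isolated divisors, of cyclic shifts, and of the set covered by the logarithms of the divisors follows \cite{F08,F08b}. Green and Sawhney \cite{GS} use a change of measure and conditioned walks for the permutation analogue of \eqref{MN}.

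\section{Preliminaries}

Throughout, $N$ is large, $L=\log\log N$ and $\ell=\log L$. The letter $p$ denotes a prime, $\tau$ is the divisor function, and $\omega$ and $\Omega$ count prime factors without and with multiplicity. We write $\delta$ for small positive constants, not always the same.

Given an integer $1\le s\le\sqrt\ell$, put
\[
k=\Bigl\lfloor\frac L{\log4}\Bigr\rfloor-2s,\qquad
W=N\Bigl(\frac{e\log4}4\Bigr)^k=\frac{Ne^{O(s)}}{(\log N)^\theta}.
\]
For $1\le j\le k$, the \emph{cell} $\cP_j$ is the set of primes with $4^{s+j-1}<\log p\le4^{s+j}$. All these primes are at most $N^{4^{-s}}$, and by the prime number theorem
\begin{equation}\label{hj}
h_j:=\sum_{p\in\cP_j}\frac1p=\log4+O\bigl(\exp(-\delta2^{s+j})\bigr).
\end{equation}
Let $v_j(a)$ be the number of prime factors of $a$ in $\cP_j$, with multiplicity, and let $\bv(a)=(v_1(a),\dots,v_k(a))$. For a vector $\bv$ of nonnegative integers put $|\bv|=\sum v_j$ and $S_\bv(j)=\sum_{i\le j}(v_i-1)$, and abbreviate $S_{\bv(a)}$ to $S_a$. Let $Q_\lambda$ be the law of $k$ independent Poisson variables of mean $\lambda$. Then
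\begin{equation}\label{Pois}
\prod_j\frac{(\log4)^{v_j}}{v_j!}=e^k(\log4)^{|\bv|}Q_1(\bv)=e^{2k}(\log2)^{|\bv|}Q_2(\bv).
\end{equation}

\begin{lem}[Halberstam--Richert; see {\cite[Lemma 2.1]{F18}}]\label{HR}
If $f$ is multiplicative and $0\le f(p^\nu)\le1.9^\nu$ for all prime powers, then for $x\ge2$,
\[
\sum_{a\le x}f(a)\ll x\exp\Bigl(\sum_{p\le x}\frac{f(p)-1}p\Bigr).
\]
\end{lem}

In particular, for $x\ge N^{1/2}$ and $0\le\lambda_j\le1.9$,
\begin{equation}\label{tilt}
\sum_{a\le x}\prod_j\lambda_j^{v_j(a)}\ll x\prod_j4^{\lambda_j-1}.
\end{equation}
Taking every $\lambda_j$ equal to $1/\log4$, or every $\lambda_j$ equal to $1/\log2$, gives
\begin{equation}\label{tails}
\begin{aligned}
\#\{a\le N:|\bv(a)|\le k-y\}&\ll W(\log4)^{-y},\\
\#\{c\le N^2:|\bv(c)|\ge2k+y\}&\ll W^2(\log2)^{y}.
\end{aligned}
\end{equation}

Call $\bv$ \emph{regular} if $\max v_j\le\ell^3$. Let $B$ be the set of integers $dp\in(N/2,N]$, where $d$ is a squarefree product of primes from the cells, $\bv(d)$ is regular, and $p>N^{1/2}$.

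\begin{lem}\label{count}
Let $s=\lfloor\sqrt\ell\rfloor$ and $\max v_j\le2\ell^3$. Every product $d$ of primes from the cells with $\bv(d)=\bv$ has size $N^{o(1)}$, and
\begin{align}
\#\{a\le N:\bv(a)=\bv\}&\ll W(\log4)^{|\bv|-k}Q_1(\bv),\label{c1}\\
\#\{c\le N^2:\bv(c)=\bv\}&\ll W^2(\log2)^{|\bv|-2k}Q_2(\bv).\label{c2}
\end{align}
Uniformly for regular $\bv$,
\begin{equation}\label{c3}
\#\{a\in B:\bv(a)=\bv\}\sim\frac{4^k}{2\log N}\,W(\log4)^{|\bv|-k}Q_1(\bv).
\end{equation}
\end{lem}

\begin{proof}
We have $\log d\le3\ell^34^{-s}\log N=o(\log N)$. Let $y=\min\cP_j$, and consider the sum of the reciprocals of the products of $v$ primes from $\cP_j$, with or without repetitions. Adding one prime at a time shows that this sum lies between $(h_j-v/y)^v/v!$ and $(h_j+v/y)^v/v!$. By \eqref{hj}, $\sum1/d$ is therefore asymptotic to \eqref{Pois}, whether or not $d$ is required to be squarefree.

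For $x\ge N$, \eqref{tilt} with all $\lambda_j=0$ shows that $O(4^{-k}x/d)$ integers up to $x/d$ have no prime factor in the cells. This gives \eqref{c1} and \eqref{c2}. For \eqref{c3}, each $d$ admits $(1+o(1))N/(2d\log N)$ primes $p$.
\end{proof}

To \emph{draw primes according to} $\bv$ is to choose, for each $j$, $v_j$ labelled primes from $\cP_j$, all independently, with $p$ having probability $1/(ph_j)$. A squarefree product $d$ of primes from the cells with $\bv(d)=\bv$ then occurs with probability
\begin{equation}\label{draw}
\frac1d\prod_j\frac{v_j!}{h_j^{v_j}}.
\end{equation}

\begin{lem}\label{close}
Take two different sets of labels, and let $\cP_j$ be the highest cell in which they differ. The corresponding products are within a factor $4$ of each other with probability $O(4^{-s-j})$.
\end{lem}

\begin{proof}
Fix all the draws except one in $\cP_j$ that belongs to just one of the sets. That prime must lie in an interval $[y,16y]$, and Chebyshev's bound applies.
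\end{proof}

We write $D(\mu\|\nu)$ for relative entropy and use three standard facts \cite{DE}.
\begin{itemize}
\item[(E1)] The Donsker--Varadhan inequality: $\int g\,d\mu\le D(\mu\|\nu)+\log\int e^g\,d\nu$.
\item[(E2)] Relative entropy obeys the chain rule, and does not increase when the same map is applied to both measures. If $\nu$ is a product measure, then $D(\mu\|\nu)$ is at least the sum of the relative entropies of the marginals.
\item[(E3)] Relative entropy is jointly lower semicontinuous under weak convergence. If $\nu_i$ converges and $D(\mu_i\|\nu_i)$ is bounded, then $(\mu_i)$ is tight.
\end{itemize}

\begin{lem}\label{ent}
If $y\in\RR^n$, then $\sqrt{\Phi(X+y)}\le\sqrt{\Phi(X)}+|y|$. If $X_*$ is $X$ conditioned on an event of probability $\eta$, then $\eta^2\Phi(X_*)\le\Phi(X)+2$.
\end{lem}

\begin{proof}
From $D(X)=D(X-\E X)+\frac12|\E X|^2$ we get $\Phi(X)=\Phi(X-\E X)+|\E X|^2$, which gives the first claim. If $\mu=\eta\mu_*+(1-\eta)\mu_{**}$, then bounding $\mu$ below by each summand inside the logarithm gives $D(\mu\|\nu)\ge\eta D(\mu_*\|\nu)-\log2$. Apply this to $X$ with weight $\eta$, and to $\widehat X$ with weight $\eta^2$.
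\end{proof}

\section{Proof of Theorem \ref{T1}}

In this section $s=\lfloor\sqrt\ell\rfloor$, so that $W=N(\log N)^{-\theta}L^{o(1)}$. Define $\kappa_-$ and $\kappa_+$ by the formula for $\kappa$, with $\liminf$ and $\limsup$ in place of the limit. We shall
\begin{enumerate}
\item[(i)] estimate $\kappa_\pm$;
\item[(ii)] extract an admissible vector from any large set with few repeated products;
\item[(iii)] turn an admissible vector into such a set.
\end{enumerate}

\begin{lem}\label{numer}
We have $1.21<\kappa_-\le\kappa_+<1.29$.
\end{lem}

\begin{lem}\label{upper}
Fix $\sigma$. Suppose that, along some sequence of $N$, there are sets $A\subset[N]$ with $|AA|\sim|A|^2/2$ and $|A|\ge WL^{-\sigma}$. Then $\sigma\ge\kappa_+$.
\end{lem}

\begin{lem}\label{lower}
Fix $\eps>0$. For all large $N$ there are sets $A\subset[N]$ with $|A|\ge WL^{-\kappa_--3\eps}$ and $|AA|\sim|A|^2/2$.
\end{lem}

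The last two lemmas force $\kappa_+\le\kappa_-$, so the limit $\kappa$ exists. The lower bound for $|A|$ in Theorem \ref{T1} follows by letting $\eps\to0$ slowly, and the upper bound is Lemma \ref{upper}.

The proofs of Lemmas \ref{upper} and \ref{lower} share some notation. Fix large integers $n$ and $R$, and let $t_1$ be an integer with $\log t_1=o(\ell)$. Put $t_i=R^{i-1}t_1$, and let $J$ be maximal with $n(t_1+\dots+t_J)\le k/3$. Starting from each end of $\{1,\dots,k\}$ and moving inwards, mark off consecutive \emph{blocks} of lengths $nt_1,\dots,nt_J$. There are $2J\sim2\ell/\log R$ blocks, and what remains is the \emph{middle}. Each block $I$ is divided into $n$ \emph{segments} of equal length $t_I$. The ends of an interval $\{i+1,\dots,j\}$ are understood to be $i$ and $j$.

The \emph{depth} of $\bv$ at $j$ is $-S_\bv(j)$ if $j\le k/2$, and $S_\bv(k)-S_\bv(j)$ otherwise. Let $X^I(\bv)\in\RR^n$ list the increments of the depth across the segments of $I$, moving inwards, divided by $\sqrt{t_I}$. It depends only on the $v_j$ with $j\in I$. The vector
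\[
Y^I=\bigl(X^I(\bv)+X^I(\bw)\bigr)/\sqrt2
\]
is a function of $\bv+\bw$. As $t_I\to\infty$, the law of $X^I$ under $Q_1$ and the law of $Y^I$ under $Q_2$ both tend to the standard Gaussian.

\begin{proof}[Proof of Lemma \ref{numer}]
For the upper bound, let $\mathbf Z_t$, $t\ge1$, be a three-dimensional Brownian motion with drift $-\mathbf Z_t/(16t)$, started from a centred Gaussian with covariance $\frac89I$. At time $t$ its covariance is $\frac89tI$. By It\^o's formula, $r_t=|\mathbf Z_t|$ is a Brownian motion with drift $u_t=1/r_t-r_t/(16t)$, and
\[
\E u_t^2=\frac{97}{96t},\qquad(\E u_t)^2=\frac{16}{9\pi t}.
\]
The vector $X=(r_1,r_2-r_1,\dots,r_n-r_{n-1})$ is admissible. A Brownian motion with adapted drift $u$ has relative entropy at most $\frac12\E\int u^2$ with respect to Wiener measure \cite[Proposition 1]{L}. The drift for $\widehat X$ is $(u+u')/\sqrt2$, with $u'$ an independent copy of $u$. Conditioning on the starting points and using (E2), we find
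\[
D(X)\le\tfrac{97}{192}\log n+O(1),\qquad
D(\widehat X)\le\bigl(\tfrac{97}{192}+\tfrac8{9\pi}\bigr)\log n+O(1).
\]
Hence $\kappa_+\le\frac12-\frac\gamma4+\frac{97}{192}(2-\gamma)+\frac{8\gamma}{9\pi}<1.29$.

For the lower bound, put $Z_j=(X_1+\dots+X_j)/\sqrt j$. Let $\psi\in C_c^\infty(\RR)$ have primitive $\Psi$, and set $V_\psi(z)=\frac12(z\psi-\psi'-\psi^2)$. If $\xi$ is standard normal, Taylor's theorem gives, uniformly in $z$,
\[
\Psi_j(z):=\log\E\exp\Psi\Bigl(\frac{\sqrt j\,z+\xi}{\sqrt{j+1}}\Bigr)
=\Psi(z)-\frac{V_\psi(z)}j+O_\psi(j^{-3/2}).
\]
The exponential of $\sum_{j<n}(\Psi(Z_{j+1})-\Psi_j(Z_j))$ has Gaussian mean $1$. By (E1), every random vector $X$ therefore satisfies
\begin{equation}\label{DV}
D(X)\ge\sum_{j\le n}\frac{\E V_\psi(Z_j)}j-O_\psi(1).
\end{equation}

Now take admissible vectors realising $\kappa_-$ along a sequence of $n$. By Hardy's inequality, the quadratic form $\sum Z_j^2/j$ has norm at most $4$, and its trace is $\sum1/j$. So $\exp(\frac1{16}\sum Z_j^2/j)$ has Gaussian mean $n^{O(1)}$, and (E1) gives $\sum\E Z_j^2/j\ll\log n$.

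Choose $j\le n$ with probability proportional to $1/j$. The law of $Z_j$ is then a random measure on $[0,\infty)$ with bounded expected second moment. Such random measures are tight in the topology of weak convergence together with convergence of the first moment. Pass to a limit in law, and call its mean $m$ and its variance $v$. Put $q=\E m^2$ and $w=\E v$; both are finite. Given the limiting measure, take two independent samples $Z,Z'$ from it, and let $U=(Z+Z'-2m)/\sqrt2$. Then
\[
\E Z^2=q+w,\qquad\E Z\le\sqrt q,\qquad\E U^2=w.
\]

We have $\Phi(X)=2(1-\gamma)D(X)+\gamma|\E X|^2+\gamma D(\widehat X-\E\widehat X)$. Apply \eqref{DV} to the first and last terms, and Hardy's inequality $|\E X|^2\ge\frac14\sum(\E Z_j)^2/j$ to the second. In the limit,
\[
\kappa_-\ge\tfrac12-\tfrac\gamma4+2(1-\gamma)\E V_\psi(Z)+\tfrac\gamma4q+\gamma\E V_\chi(U)
\]
for all $\psi,\chi\in C_c^\infty(\RR)$. By truncation this extends to smooth functions with bounded derivative, and $\psi$ need only be defined on $[0,\infty)$.

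Take $\chi(z)=\lambda z$. Optimising in $\lambda$ gives $\E V_\chi(U)=(w-2+1/w)/8$. Next, the Airy function is positive on $[-b,\infty)$, where $b=2.338$. For $\beta>0$ take
\[
\psi(z)=\frac z2+\beta\frac{\Ai'(\beta z-b)}{\Ai(\beta z-b)},
\qquad\text{so that}\qquad
V_\psi(z)=\frac{z^2}8-\frac14+\frac{\beta^2(b-\beta z)}2.
\]
With $\beta=2b/(3\sqrt q)$ we get $\E V_\psi(Z)\ge(q+w-2+C/q)/8$, where $C=16b^3/27$. (If $q$ or $w$ vanished, these bounds could be made arbitrarily large, which is impossible.) Therefore
\begin{align*}
\kappa_-&\ge\frac14\Bigl(q+\frac{(1-\gamma)C}q\Bigr)+\frac18\Bigl((2-\gamma)w+\frac\gamma w\Bigr)\\
&\ge\tfrac12\sqrt{(1-\gamma)C}+\tfrac14\sqrt{\gamma(2-\gamma)}>1.21.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{upper}]
Call $(a,b)\in A^2$ \emph{good} if $ab$ has no other factorisation in $A$, apart from the order of the factors. The hypothesis implies that all but $o(|A|^2)$ pairs are good. Hence, uniformly for $A'\subset A$,
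\begin{equation}\label{sub}
|A'A'|\ge\tfrac12|A'|^2-o(|A|^2).
\end{equation}

\emph{Step 1: the barrier.} Put $H=\ell^2$. By \eqref{tails} and \eqref{sub}, only $o(|A|)$ elements of $A$ have $|S_a(k)|>H$. Apply \eqref{tilt} with $\lambda_j=1$ and all other $\lambda_i=1/\log4$. It shows that $O(W(\log4)^{H-\ell^3})$ integers $a\le N$ have both $S_a(k)\le H$ and $v_j(a)>\ell^3$. Thus
\[
A_0=\{a\in A:|S_a(k)|\le H,\ \bv(a)\text{ regular}\}
\]
has size $(1-o(1))|A|$. We claim that $A_j=\{a\in A_0:S_a(j)>H\}$, for $1\le j\le k$, satisfies
\begin{equation}\label{bar}
\max_j|A_j|=o(|A|).
\end{equation}

For $a,b\in A_j$ write $a=a_1a_2$ and $b=b_1b_2$, where $a_1,b_1$ contain exactly the prime factors from the first $j$ cells. Put $d=a_1b_1$ and $r=\lceil\log a_1\rceil$. There are $O(\ell^34^{s+j})$ values of $r$, and
\[
a_2\le Ne^{1-r},\qquad b_2\le Ne^r/d.
\]
Both of these bounds exceed $N^{1/2}$. With $\lambda=1/\log4$, we have
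\[
(2\lambda)^{\Omega(d)}\lambda^{|\bv(a_2)|+|\bv(b_2)|}\ge4^{j+H}\lambda^{2k+2H}.
\]
Since $ab=da_2b_2$, we may sum the left side over $a_2,b_2$ by \eqref{tilt}, and then over $d$ and $r$. As $\sum_d(2\lambda)^{\Omega(d)}/d\ll e^{2j}$, this gives
\begin{align*}
|A_jA_j|&\ll4^{-j-H}\lambda^{-2k-2H}\cdot\ell^34^{s+j}\cdot e^{2j}N^2\bigl(4^{-j}(e/4)^{k-j}\bigr)^2\\
&=\ell^34^sW^2(\log2)^{2H}=o(|A|^2).
\end{align*}
Now \eqref{bar} follows from \eqref{sub}.

\emph{Step 2: two entropy bounds.} Choose $(a,b)$ uniformly among the good pairs in $A_0^2$. Its law is within $o(1)$, in total variation, of the law of two independent uniform elements of $A_0$. Let $\mu$ and $\nu$ be the laws of $\bv(a)$ and $\bv(ab)$, and put $\bar m=\E S_a(k)=\E S_b(k)$. Each value of $a$ has probability $O(1/|A|)$, and each value of $ab$ has probability $O(1/|A|^2)$. By \eqref{c1} and \eqref{c2},
\begin{align*}
D(\mu\|Q_1)&\le\sigma\ell+\bar m\log\log4+O(1),\\
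D(\nu\|Q_2)&\le2\sigma\ell+2\bar m\log\log2+O(1).
\end{align*}
Since $(1-\gamma)\log\log4+\gamma\log\log2=0$, we obtain
\begin{equation}\label{comb}
2(1-\gamma)D(\mu\|Q_1)+\gamma D(\nu\|Q_2)\le2\sigma\ell+O(1).
\end{equation}

\emph{Step 3: selecting a block.} Fix a large $n$, and take $R=n\lceil\log n\rceil^6$ and $t_1=\lceil\ell^5\rceil$. Let $D_I$ be the relative entropy of the law of $X^I$ under $\mu$ with respect to its law under $Q_1$. Define $D_I'$ in the same way from $Y^I$, $\nu$ and $Q_2$, and put $\Phi_I=2(1-\gamma)D_I+\gamma D_I'$.

Under $\mu$ or $\nu$, the total $|\bv|$ is confined to an interval of length $O(H)$. Under $Q_1$ or $Q_2$, given the coordinates in the blocks, this has probability $O(H/\sqrt k)$, because the middle has length at least $k/3$. By (E2),
\[
D(\mu\|Q_1)\ge\sum_ID_I+\frac\ell2-o(\ell),\qquad
D(\nu\|Q_2)\ge\sum_ID_I'+\frac\ell2-o(\ell).
\]
With $\sigma'=\sigma-\frac12+\frac\gamma4$, the bound \eqref{comb} becomes
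\begin{equation}\label{sumPhi}
\sum_I\Phi_I\le(2\sigma'+o(1))\ell.
\end{equation}

Let $\xi_I$ be the sum of the coordinates of $X^I$, divided by $\sqrt n$. Under $Q_1$ it is, up to sign, a standardised Poisson variable, so $e^{|\xi_I|}$ has mean less than $e^2$. By (E1), $\E|\xi_I|\le D_I+2$ under $\mu$. The depth $\Delta_I$ at the outer end of $I$ is the sum of $\sqrt{nt_{I'}}\,\xi_{I'}$ over the earlier blocks $I'$ on the same side. Hence
\[
\sum_I\frac{\E|\Delta_I|}{\sqrt{t_I}}\ll\sqrt{\frac nR}\sum_I(D_I+2)\ll_\sigma\frac\ell{\log^3n}.
\]
So all but a proportion $O_\sigma(1/\log n)$ of the blocks satisfy $\PP(\Delta_I>\sqrt{t_I})\le1/\log n$. By \eqref{sumPhi}, for large $N$ one of these blocks also has
\[
\Phi_I\le\sigma'\log n+O_\sigma(\log\log n).
\]
By \eqref{bar}, with probability $1-o(1)$ the depth is at least $-2H$ at all $n+1$ ends of segments of $I$. Since $H=o(\sqrt{t_I})$, all partial sums of $X^I$ are at least $-2$ with probability at least $1-1/\log n-o(1)$.

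Let $N\to\infty$. By (E3), along a subsequence $X^I$ converges in law to some $X$. As $a$ and $b$ are asymptotically independent, $Y^I$ converges to $\widehat X$. By (E3) again, $\Phi(X)\le\sigma'\log n+O_\sigma(\log\log n)$. The partial sums of $X$ are all at least $-2$ with probability at least $1-1/\log n$. Condition on this event and add $(2,0,\dots,0)$. The result is admissible, so Lemma \ref{ent} gives $F(n)\le(\sigma'+o(1))\log n$ as $n\to\infty$. That is, $\sigma\ge\kappa_+$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lower}]
\emph{Step 1: a well-behaved vector.} Take an admissible $X$ with $\Phi(X)\le F(n)+1$, and add $(1,\dots,1)/\sqrt n$ to it. Condition on the event that $|X|$ and the density at $X$ are both at most a very large constant. Finally add an independent vector with a smooth density supported in a very small ball.

By Lemma \ref{ent}, the first two operations increase $\Phi$ by $O(\sqrt{\log n})$. The last changes $\Phi$ arbitrarily little, since the densities of $X$ and $\widehat X$ remain bounded, have bounded support, and converge in $L^1$.

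The new $X$ has a continuous, compactly supported density $f$ with respect to Gaussian measure. On the support of $f$, all partial sums are at least $-1$ and the full sum is at least $\sqrt n-1$. The corresponding density of $\widehat X$ is the continuous function
\[
g(y)=\E f\Bigl(\frac{y+G}{\sqrt2}\Bigr)f\Bigl(\frac{y-G}{\sqrt2}\Bigr),
\]
where $G$ is standard Gaussian in $\RR^n$. Put $R=\lfloor n/\log^3n\rfloor$ and
\[
\alpha=\frac12+\frac{2(D(X)+2)}{\log R},\qquad
\beta=\frac12+\frac{2(D(\widehat X)+3)}{\log R}.
\]
By the definition of $\kappa_-$, we may fix a large $n$ for which
\begin{equation}\label{ab}
(1-\gamma)\alpha+\frac{\gamma\beta}2\le\frac12-\frac\gamma4+\frac{\Phi(X)+4}{\log R}\le\kappa_-+\eps.
\end{equation}
Let $t_1$ be a constant, large in terms of $n$ and $f$. From now on, constants may depend on $n$, $f$, $t_1$ and $\eps$. Put
\[
m=\lfloor(2\alpha-\beta)\ell/\log4\rfloor.
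\]

\emph{Step 2: a law for $\bv$.} Say that $\bv$ is \emph{$z$-straight} on an interval of length $t$ if $S_\bv$ stays within $z\sqrt t$ of the linear function joining its values at the two ends. Under $Q_1$, given that the $v_j$ in the interval have sum $u$, they count $u$ independent uniform points in $t$ boxes. Suppose that $u\sim t\to\infty$. By Kolmogorov's theorem on empirical distribution functions, the conditional probability of being $z$-straight is at least $K(z)-o(1)$, where $K(z)>0$ and $K(z)\ge1-2e^{-2z^2}$.

We define a law $\mu$, first on each block $I$ independently. Choose $X^I$ from its law under $Q_1$, reweighted by $f$. Given $X^I$, choose $(v_j)_{j\in I}$ from $Q_1$, conditioned to be $(\log n)$-straight on every segment. For large $t_1$, the normalising constant in the first choice is at least $2/3$, and straightness has probability at least $3/4$. The density on $I$ with respect to $Q_1$ is thus at most $2f(X^I)$.

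Each block increases the depth by at least $(\sqrt n-1)\sqrt{t_I}$. Throughout any block other than the two outermost, the depth is therefore at least
\[
(\sqrt n-1)\sqrt{t_I/R}-(1+\log n)\sqrt{t_I}\ge\sqrt{t_I}.
\]
As $f$ has compact support, the depths at both ends of the middle are $\asymp\sqrt k$.

Given the blocks, choose the middle coordinates from $Q_1$, conditioned on $|\bv|=k+m$ and on being $z$-straight, for a small constant $z$. The required sum is within $O(\sqrt k)$ of its mean, so this event has probability $\gg k^{-1/2}$. Consequently $\varphi=\mu/Q_1$ satisfies
\begin{equation}\label{phi}
\varphi(\bv)\ll\sqrt k\;\mathbf 1_{|\bv|=k+m}\prod_I2f(X^I(\bv)).
\end{equation}
Since $m=O(\ell)$, on the support of $\mu$ we also have
\begin{equation}\label{depth}
S_\bv(j)\le O(1)+
\begin{cases}
-\delta\sqrt j&(j\le k/2),\\
m-\delta\sqrt{k-j}&(j>k/2).
\end{cases}
\end{equation}

\emph{Step 3: reshuffling.} Let $\bv,\bw$ be independent with law $\mu$. Their \emph{$j$-reshuffle} $(\bv',\bw')$ is defined as follows. For $i\le j$, the $v_i'$ are independent binomial variables with parameters $v_i+w_i$ and $1/2$. For $i>j$ we put $v_i'=v_i$, and always $\bw'=\bv+\bw-\bv'$. Write $\E_j$ for the average over this reshuffle, with $\bv,\bw$ fixed. We claim that, with probability $1-o(1)$,
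\begin{equation}\label{typ}
\varphi(\bv)\le L^\alpha,\qquad
\E_j\,\varphi(\bv')\varphi(\bw')\le L^\beta\quad(k-\ell^3\le j\le k).
\end{equation}

As $t_I\to\infty$, the laws of $X^I$ and $Y^I$ tend to those of $X$ and $\widehat X$. Since $x\log x\ge-1/e$, for large $t_1$ we have
\[
\E\log^+f(X^I)\le D(X)+\tfrac12,\qquad
\E\log^+g(Y^I)\le D(\widehat X)+\tfrac12.
\]
These logarithms are uniformly bounded, and different blocks are independent. The first part of \eqref{typ} now follows from \eqref{phi} and Chebyshev's inequality.

If $j\ge k-\ell^3$, the middle and all but $O(\log\ell)$ blocks are completely reshuffled. On such a block, the central limit theorem for the binomial distribution gives
\[
\E_j\,f(X^I(\bv'))f(X^I(\bw'))\le g(Y^I)+1\le2\max(1,g(Y^I)).
\]
This holds for large $t_1$, uniformly, because $Y^I$ lies in a fixed compact set. Each remaining block contributes a bounded factor. The middle contains $\gg k$ points, so given the reshuffled blocks, $|\bv'|=k+m$ has probability $O(k^{-1/2})$. By \eqref{phi},
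\[
\E_j\,\varphi(\bv')\varphi(\bw')\ll\ell^{O(1)}\sqrt k\prod_I8\max(1,g(Y^I)).
\]
The right side does not depend on $j$. Since $\log8+\frac12<3$, Chebyshev's inequality completes the proof of \eqref{typ}.

\emph{Step 4: the random set.} Put $\rho(\bv)=L^{-\alpha-\eps}\varphi(\bv)$ if $\bv$ is regular and $\varphi(\bv)\le L^\alpha$, and $\rho(\bv)=0$ otherwise. Thus $\rho\le L^{-\eps}$. The irregular vectors have $Q_1$-measure at most $k/\lfloor\ell^3\rfloor!=o(L^{-\alpha})$. With \eqref{typ}, this shows that $\rho(\bv)>0$ with $\mu$-probability $1-o(1)$.

Include each $a\in B$ in $A$ independently, with probability $\rho(a):=\rho(\bv(a))$. By \eqref{c3},
\begin{equation}\label{size}
\E|A|\sim\frac{4^k}{2\log N}\,W(\log4)^mL^{-\alpha-\eps}
=WL^{-(1-\gamma)\alpha-\gamma\beta/2-\eps+o(1)}.
\end{equation}
By Chebyshev's inequality, $|A|\sim\E|A|$ with probability $1-o(1)$. In view of \eqref{ab} and Markov's inequality, it remains to show that the expected number of pairs in $A^2$ whose product has another factorisation in $A$ is $o((\E|A|)^2)$.

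Write $a=d_1p_1$ and $b=d_2p_2$ as in the definition of $B$. Only $N^{1+o(1)}$ pairs have $p_1=p_2$, and we ignore them. Otherwise any other factorisation in $B$ has the form $a'=d_1'p_1$, $b'=d_2'p_2$, with
\[
d_1'd_2'=d_1d_2,\qquad d_1'\ne d_1,\qquad\tfrac12<d_1'/d_1<2,
\]
and $a,b,a',b'$ are distinct. Let $\Sigma(d_1,d_2)$ be the sum of $\rho(d_1')\rho(d_2')$ over all $(d_1',d_2')$ satisfying the displayed conditions. The expectation in question is at most
\[
\sum_{a,b\in B}\rho(a)\rho(b)\min\{1,\Sigma(d_1,d_2)\}.
\]
If $\bv(d)=\bv$, then by \eqref{size} and the prime number theorem,
\[
\frac1{\E|A|}\sum_{p:\,dp\in B}\rho(dp)\ll\frac{\mu(\bv)}d\prod_j\frac{v_j!}{(\log4)^{v_j}}.
\]
Compare this with \eqref{draw}, using \eqref{hj} and the regularity of $\bv$. It suffices to prove that $\E\min(1,\Sigma)=o(1)$ when $\bv,\bw$ are independent with law $\mu$, and $d_1,d_2$ are the products of primes drawn according to $\bv$ and $\bw$.

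Each pair $(d_1',d_2')$ comes from redistributing the labelled draws between the two factors. Classify the redistributions by the highest cell $\cP_j$ in which a draw changes sides. The first $j$ cells can be redistributed in $4^j2^{S_\bv(j)+S_\bw(j)}$ ways, and a uniformly random choice produces the $j$-reshuffle. By Lemma \ref{close},
\[
\E(\Sigma\mid\bv,\bw)\ll\sum_{j\le k}2^{S_\bv(j)+S_\bw(j)}\,\E_j\,\rho(\bv')\rho(\bw').
\]
By \eqref{depth} and the bound $\rho\le L^{-\eps}$, the terms with $j<k-\ell^3$ contribute $O(L^{-2\eps})$. When \eqref{typ} holds, the other terms contribute
\[
\ll\ell^34^mL^{\beta-2\alpha-2\eps}\le\ell^3L^{-2\eps},
\]
by the choice of $m$. Hence $\E\min(1,\Sigma)=o(1)$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Now let $s$ be a large absolute constant. Then $W\asymp N(\log N)^{-\theta}$ and $4^k\asymp\log N$, and \eqref{MN} gives
\begin{equation}\label{MW}
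M_Nk^{3/2}\asymp W^2\asymp\frac{N^2}{\log^2N}\,4^ke^{2k}(\log2)^{2k}.
\end{equation}
Expectations in this section refer to $\bu$ with law $Q_2$. Put
\[
T(j)=\sum_{i\le j}(u_i-2),\qquad
\Theta_j=1+\sum_{i\le j}u_i4^{i-j}\qquad(0\le j\le k).
\]
We use the ballot estimate \cite[Lemma 2.2]{AS}: for integers $y,z\ge0$,
\begin{equation}\label{ballot}
Q_2\Bigl(\max_{i\le j}T(i)\le y,\ T(j)=y-z\Bigr)\ll\frac{(y+1)(z+1)}{(j+1)^{3/2}}.
\end{equation}
We also use the identity
\begin{equation}\label{palm}
\E\,u_iG(\bu)=2\,\E\,G(\bu+\mathbf e_i)\qquad(G\ge0),
\end{equation}
where $\mathbf e_i$ is the $i$th unit vector, and the bound $\sum_j(j+1)^{-3/2}(k-j+1)^{-3/2}\ll k^{-3/2}$.

\subsection*{The upper bound}
For an integer $1\le x\le k$, let $A=\{a\le N:\omega(a)\le k+x\}$. Lemma \ref{HR} gives $|A|\ll W(\log4)^x$. We shall show that
\begin{equation}\label{miss}
M_N-|AA|\ll M_Ne^{-x^2/(18k)}.
\end{equation}
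The upper bound in Theorem \ref{T2} follows on taking $x=\lceil6\sqrt{k\log(1/\eps)}\rceil$, provided that $\eps_0$ is small.

Apart from $O(N^{3/2})$ exceptions, each product missing from $AA$ has a factorisation $ab$ with $\sqrt N<a,b\le N$ and $\omega(a)>k+x$. Fix one such factorisation for each product. With $\Lambda$ the von Mangoldt function,
\[
\tfrac14\log^2N\le\sum_{m_1\mid a}\sum_{m_2\mid b}\Lambda(m_1)\Lambda(m_2).
\]
Put $c=ab/(m_1m_2)$ and $d=a/m_1$. Then $d\mid c$ and $\omega(d)\ge k+x$. If $r=\lfloor\log d\rfloor$, then $m_1\le Ne^{-r}$ and $m_2\le Ne^{r+1}/c$. The triple $(c,m_1,m_2)$ determines the product, so Chebyshev's bound yields
\begin{equation}\label{red}
M_N-|AA|\ll N^{3/2}+\frac{N^2}{\log^2N}\sum_c\frac{\cL_x(c)}c.
\end{equation}
Here $c$ has no prime factor exceeding $N$, and
\[
\cL_y(c)=\#\{\lfloor\log d\rfloor:d\mid c,\ \omega(d)\ge k+y\}.
\]

Discard primes from each cell until its reciprocal sum is at most $\log4$. By \eqref{hj}, the primes up to $N$ that are discarded or lie in no cell have bounded reciprocal sum. Write $c=c'c''$, where $c'$ is the product of the retained primes that divide $c$ exactly once. Then
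\[
\cL_x(c)\le2\tau(c'')\cL_{x-\omega(c'')}(c'),\qquad
\sum_{c''}\frac{\tau(c'')e^{\omega(c'')}}{c''}\ll1.
\]
Write $y_+=\max(y,0)$. Since $(x-\omega)_+^2\ge x^2-2k\omega$, the bound \eqref{miss} will follow once we prove that, for integers $y\le k$,
\begin{equation}\label{goal}
\frac{N^2}{\log^2N}\sum_{c'}\frac{\cL_y(c')}{c'}\ll M_Ne^{-y_+^2/(18k)}.
\end{equation}

Let $\bv(c')=\bu$, so that $\tau(c')=4^k2^{T(k)}$. Choose $j$ maximising $T(j)$; in particular $T(j)\ge0$. The part of a divisor coming from the first $j$ cells has logarithm $O(4^j\Theta_j)$, and hence
\[
\cL_y(c')/\tau(c')\ll\Theta_j2^{-T(j)}.
\]
If $y>0$ and $T(k)\le y$, then Hoeffding's inequality for the number of prime factors of a random divisor gives $\cL_y(c')/\tau(c')\le e^{-y^2/(6k)}$. If $T(k)>y>0$, then $2^{-T(j)}\le e^{-y^2/(6k)}$. In all cases, taking a weighted geometric mean where necessary,
\[
\cL_y(c')/\tau(c')\ll\Theta_j2^{-2T(j)/3}e^{-y_+^2/(18k)}.
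\]
The sum of $1/c'$ over $\bv(c')=\bu$ is at most \eqref{Pois}, evaluated at $\bu$. By \eqref{MW}, it is now enough to show that
\[
\sum_{j=0}^k\E\Bigl[\mathbf 1_{T(j)=\max T}\,\Theta_j(\log4)^{T(k)}2^{-2T(j)/3}\Bigr]\ll k^{-3/2}.
\]
Remove the factor $\Theta_j$ using \eqref{palm}. This costs a constant and weakens the condition on $j$ to $\max T\le T(j)+1$. Put $T(j)=h$ and $T(k)=h-z$, so that $h,z\ge-1$. Applying \eqref{ballot} on each side of $j$ bounds the sum by a constant times
\[
\sum_{j=0}^k\ \sum_{h,z\ge-1}
\frac{(h+2)(z+2)(2^{-2/3}\log4)^h(\log4)^{-z}}{(j+1)^{3/2}(k-j+1)^{3/2}}\ll k^{-3/2},
\]
since $2^{-2/3}\log4<1$. This proves \eqref{goal}, and so \eqref{miss}.

\subsection*{The lower bound}
We construct many products that have only one factorisation, and an unbalanced one.

Let $\cG_0$ be the event that $\max T=T(k)=0$. Every $\bu$ with $T(k)=0$ has a cyclic shift in $\cG_0$, so $Q_2(\cG_0)\gg k^{-3/2}$. By \eqref{ballot} and \eqref{palm},
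\[
\E\,\mathbf 1_{\cG_0}\sum_j2^{T(j)}\ll k^{-3/2},\qquad
\E\,\mathbf 1_{\cG_0}\Theta_k\ll k^{-3/2}.
\]
Hence there is a constant $K$, independent of $s$, such that
\[
\cG=\Bigl\{\bu\in\cG_0:\sum_j2^{T(j)}\le K,\ \Theta_k\le K\Bigr\}
\]
has $Q_2(\cG)\gg k^{-3/2}$. Note that $u_j\le2j$ on $\cG$.

Draw $2k$ primes according to some $\bu\in\cG$, and let $c$ be their product. For large $s$ we have $c\le N^{K4^{-s}}\le N^{1/10}$. Fix a set of labels, with product $d_1$, and put $d_2=c/d_1$. Call $(d_1,d_2)$ \emph{isolated} if $c$ is squarefree and has no divisor other than $d_1$ in $[d_1/4,4d_1]$. By Lemma \ref{close}, this fails with probability
\[
\ll\sum_j\frac{u_j^2}{\min\cP_j}+4^{-s}\sum_j2^{T(j)}\ll K4^{-s},
\]
which is at most $1/2$ for large $s$.

For an integer $1\le x\le k/4$, there are $\gg4^ke^{-4x^2/k}$ sets of at least $k+x$ labels. Sum over these sets and over $\bu\in\cG$. By \eqref{hj}, \eqref{Pois} and \eqref{draw},
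\[
\sum_{\substack{(d_1,d_2)\text{ isolated}\\ \bv(d_1d_2)\in\cG,\ \omega(d_1)\ge k+x}}
\frac1{d_1d_2}\gg4^ke^{2k}(\log2)^{2k}k^{-3/2}e^{-4x^2/k}.
\]
For each such pair, choose distinct primes $p_1,p_2$ for which $a=d_1p_1$ and $b=d_2p_2$ lie in $(N/2,N]$. By \eqref{MW}, we obtain $\gg M_Ne^{-4x^2/k}$ pairs $(a,b)$.

Suppose that $ab=a'b'$ with $a',b'\le N$. Since $p_1p_2>N$, we may assume that $p_1\mid a'$ and $p_2\mid b'$. Also $N/4<a'\le N$, so isolation forces $a'=a$. Thus $ab\in AA$ only if both $a$ and $b$ belong to $A$. As $|\bv(b)|\le k-x<|\bv(a)|$, different pairs have different products.

Take $x=\lceil\frac14\sqrt{k\log(1/\eps)}\rceil$. If $\eps_0$ is small, then $x\le k/4$ and there are at least $2\eps M_N$ pairs. Any $A$ with $|AA|\ge(1-\eps)M_N$ must therefore contain both members of at least $\eps M_N$ of them. By \eqref{tails}, only $O(W(\log4)^{-x})$ values of $b$ occur, so
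\[
|A|\gg\frac{\eps M_N(\log4)^x}W\gg\eps k^{-3/2}W(\log4)^x.
\]
Finally, $\log k=o(x)$ and $\log(1/\eps)\ll\sqrt{\eps_0}\,x$. For small $\eps_0$ and large $N$ we conclude that $|A|\ge We^{x/4}$, which completes the proof of Theorem \ref{T2}.

\begin{thebibliography}{CRR}

\bibitem[AS]{AS}
E. A\"id\'ekon and Z. Shi, \emph{The Seneta--Heyde scaling for the branching random walk}, Ann. Probab. \textbf{42} (2014), 959--993.

\bibitem[CRR]{CRR}
J. Cilleruelo, D. S. Ramana and O. Ramar\'e, \emph{Quotient and product sets of thin subsets of the positive integers}, Proc. Steklov Inst. Math. \textbf{296} (2017), 52--64.

\bibitem[DE]{DE}
P. Dupuis and R. S. Ellis, \emph{A weak convergence approach to the theory of large deviations}, Wiley, 1997.

\bibitem[F1]{F08}
K. Ford, \emph{The distribution of integers with a divisor in a given interval}, Ann. of Math. (2) \textbf{168} (2008), 367--433.

\bibitem[F2]{F08b}
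K. Ford, \emph{Integers with a divisor in $(y,2y]$}, Anatomy of integers, CRM Proc. Lecture Notes 46, Amer. Math. Soc., 2008, 65--80.

\bibitem[F3]{F18}
K. Ford, \emph{Extremal properties of product sets}, Proc. Steklov Inst. Math. \textbf{303} (2018); arXiv:1803.10307.

\bibitem[GS]{GS}
B. Green and M. Sawhney, \emph{The proportion of permutations fixing a $k$-set}, arXiv:2604.28116.

\bibitem[L]{L}
J. Lehec, \emph{Representation formula for the entropy and functional inequalities}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{49} (2013); arXiv:1006.3028.

\bibitem[M]{M}
D. Mastrostefano, \emph{On maximal product sets of random sets}, arXiv:2005.04663.

\bibitem[S]{S}
J. Schlitt, \emph{Multiplication tables for integers with restricted prime factors}, arXiv:2603.19212.

\end{thebibliography}

\end{document}
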